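# A short proof of the Guralnick–Tiep lifting theorem and solvability criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $x_1,\dots,x_r$ generate a finite group $X$, and let $F\le\Phi(X)$ be a normal subgroup of odd order. We show that the products of $F$-conjugates of $x_1,\dots,x_r$ are uniformly distributed on a coset of $[F,X]$. This gives a short, non-inductive proof of the Guralnick–Tiep lifting theorem, together with the exact number of lifts. We then deduce their characterization of solvable groups by triples of elements of prime power order. Like them, we use Thompson's list of minimal simple groups, but we need neither the character tables nor the Schur multipliers of these groups.

## 1. Introduction

All groups are finite. We write $x^y=y^{-1}xy$, $[x,y]=x^{-1}x^y$ and $x^F=\{x^f:f\in F\}$. The Frattini subgroup is denoted by $\Phi$ and the Schur multiplier by $M$. For distinct primes $p_1,p_2,p_3$, a *$(p_1,p_2,p_3)$-triple* consists of nontrivial $p_i$-elements $x_i$ with $x_1x_2x_3=1$.

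We reprove the two main theorems of Guralnick and Tiep [GT], each in its strengthened form.

**Theorem A** ([GT, Theorems 1.1 and 2.5]). *Let $G=X/F$, where $F\le\Phi(X)$ has odd order, and put $J=[F,X]$. Let $g_1,\dots,g_r$ generate $G$, have orders coprime to $|F|$, and satisfy $g_1\cdots g_r=1$. Put*
$$X_i=\{x\in X: xF=g_i,\ |x|=|g_i|\}.$$
*Then $X_1\cdots X_r$ is a coset of $J$ in $F$. If $|F|$ is coprime to $|M(G)|$, then $X_1\cdots X_r=F$.*

**Theorem B** ([GT, Theorems 1.2 and 3.4]). *A group is solvable if and only if it has no $(p_1,p_2,p_3)$-triple for any distinct primes $p_1,p_2,p_3$. Every nonsolvable group has such a triple with $2=p_1<p_2<p_3$ and $p_2\in\{3,5\}$.*

### Previous work

Thompson [T, Corollary 3] proved the solvability criterion for three elements of pairwise coprime orders. Kaplan and Levy [KL] showed that two of the orders can be taken to be prime powers, and Barry [Bar] asked whether all three can. The simplest proofs of Theorems A and B known to me are the original ones. They have three parts.

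1. A minimal noncentral normal subgroup of odd order inside $\Phi(X)$ is abelian. This is essentially a consequence of work of Isaacs [I1]. It is proved in [GT] by constructing an extraspecial quotient of exponent $p$ and using the splitting of its automorphism group.
2. Tuples are lifted inductively through such abelian subgroups.
3. Triples are found in the Schur covers of the minimal simple groups. This uses the character tables of $\mathrm{SL}_2(q)$, $\mathrm{Sz}(q)$, $\mathrm{SL}_3(3)$ and $2^2\cdot\mathrm{Sz}(8)$, with several congruence cases for $q$.

### What is new

We replace parts 1 and 2 by a direct proof of a stronger statement. It has no hypothesis on the orders or the product of the generators.

**Theorem C.** *Let $X=\langle x_1,\dots,x_r\rangle$, let $F\le\Phi(X)$ be a normal subgroup of $X$ of odd order, and put $J=[F,X]$. Then the map*
$$F^r\to X,\qquad (f_1,\dots,f_r)\mapsto x_1^{f_1}\cdots x_r^{f_r}$$
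*has image $x_1\cdots x_rJ$, and takes each value exactly $|F|^r/|J|$ times.*

The proof consists of one Frattini argument and a few lines in the group algebra. It uses no induction, minimal normal subgroups or extraspecial groups.

We replace part 3 by an elementary observation. In each minimal simple group, a single coset of a unipotent subgroup contains nontrivial $p$-elements for all the other relevant primes $p$. Any two of these give a triple.

Theorems A and C use only textbook facts. For Theorem B we also quote Thompson's list and the basic subgroup structure of the groups on it, as stated in Section 4. Some deep input is needed there, since the last sentence of Theorem B implies the odd order theorem. No result of [GT] is used, nor is Thompson's criterion for coprime triples. We do not treat the $p$-solvable variant in [GT, §5], which rests on the full classification of simple groups.

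## 2. Proof of Theorem C

Recall that a normal subgroup $F\le\Phi(X)$ is nilpotent, and that $X=FH$ implies $H=X$ for any subgroup $H$. In particular:

$(\ast)$ *If $X$ acts on a nonempty set $\Omega$ and $F$ is transitive on $\Omega$, then $|\Omega|=1$.*

Indeed, a point stabilizer $H$ satisfies $X=FH$, so $H=X$.

**Lemma 1.** *Let $F\le\Phi(X)$ be a normal subgroup of $X$ of odd order. Then every $X$-invariant irreducible complex character $\theta$ of $F$ is linear.*

*Proof.* The kernel of $\theta$ is normal in $X$, and the hypotheses pass to $X/\ker\theta$. So we may assume that $\theta$ is faithful. Then $Z=Z(F)$ acts in the corresponding representation by a faithful, $X$-invariant linear character $\lambda$. Define $N$ by $N/Z=Z(F/Z)$. Since $F$ is nilpotent, it suffices to prove that $N=Z$, for then $F=Z$ is abelian.

As $[N,F]\le Z$, the commutator map $N\times F\to Z$ is multiplicative in each variable. Elements of $Z$ have unique square roots in $Z$, so, following Baer, we may define
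$$a+b=ab\,[b,a]^{1/2}\qquad(a,b\in N).$$
This operation is commutative because $ba=ab[b,a]$. It is associative because both bracketings of $a+b+c$ equal $abc\,([b,a][c,a][c,b])^{1/2}$. It agrees with multiplication on commuting pairs. Hence $A=(N,+)$ is an abelian group with subgroup $Z$, and $A/Z=N/Z$. Conjugation by $X$ preserves $+$.

Let $\Omega$ be the set of linear characters of $A$ that extend $\lambda$. Since $A$ is abelian, $\Omega$ is nonempty and is a coset of $D=\operatorname{Hom}(N/Z,\mathbb C^\times)$. Since $\lambda$ is invariant, $X$ acts on $\Omega$. For $\mu\in\Omega$, $f\in F$ and $a\in N$ we have
$$\mu(a^f)=\mu(a+[a,f])=\mu(a)\,\lambda([a,f]).$$
Thus $f$ acts on $\Omega$ as multiplication by the character $\delta_f\in D$ given by $\delta_f(aZ)=\lambda([a,f])$.

The $\delta_f$ form a subgroup of $D$. Their kernels in $N/Z$ intersect trivially, because $\lambda$ is faithful and $Z=Z(F)$. So this subgroup is all of $D$, and $F$ is transitive on $\Omega$. By $(\ast)$, $|N:Z|=|\Omega|=1$. ∎

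*Proof of Theorem C.* In the group algebra $\mathbb CX$, put
$$K_i=\sum_{f\in F}x_i^f,\qquad K=K_1\cdots K_r.$$
The coefficients of $K$ are the sizes of the fibres of our map, and they sum to $|F|^r$. Since $x_i^f\in x_iJ$, the element $K$ is supported on $x_1\cdots x_rJ$. It therefore suffices to show that $Kj=K$ for all $j\in J$.

Write $1=\sum_\theta e_\theta$, where $e_\theta$ is the primitive central idempotent of $\mathbb CF$ belonging to $\theta\in\operatorname{Irr}(F)$. We show that $Kej=Ke$ for each $e=e_\theta$.

Suppose that $\theta$ is $X$-invariant. By Lemma 1 it is linear, so $\theta([f,x])=\theta(f)^{-1}\theta(f^x)=1$ for all $f\in F$ and $x\in X$. Hence $ej=\theta(j)e=e$.

Otherwise some generator $x_i$ moves $\theta$, and so $e^{x_i}e=0$. Each of $K_1,\dots,K_r$ commutes with $F$, and hence with $e$. Since $K_i\in x_i\,\mathbb CF$, we also have $eK_i=K_ie^{x_i}$. Therefore
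$$K_ie=eK_ie=K_ie^{x_i}e=0,$$
and $Ke=0$. ∎

Oddness was used only to take square roots in Lemma 1. It cannot be dropped from Theorem A [GT, §6].

## 3. Proof of Theorem A

Fix $i$ and put $m=|g_i|$. If $y$ is any preimage of $g_i$, and $k$ is a multiple of $|F|$ with $k\equiv1\pmod m$, then $y^k\in X_i$. So we may choose $x_i\in X_i$. If also $x_if\in X_i$ with $f\in F$, then
$$1=(x_if)^m\equiv f^m\pmod J,$$
because $F/J$ is central in $X/J$. As $m$ is coprime to $|F|$, this gives $f\in J$. Thus
$$x_i^F\subseteq X_i\subseteq x_iJ.$$
The $x_i$ generate $X$, since $F\le\Phi(X)$, and their product lies in $F$. Theorem C now gives $X_1\cdots X_r=x_1\cdots x_rJ$, a coset of $J$ in $F$.

The abelian group $X/X'$ is generated by elements of order coprime to $|F|$, so $F\le X'$. Hence $F/J$ lies in both the centre and the derived subgroup of $X/J$. By Schur's theorem [I2, Corollary 11.20], the order of such a subgroup divides the order of the multiplier of the quotient, which here is $|M(G)|$. So $J=F$ if $|F|$ is coprime to $|M(G)|$. ∎

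**Remark.** Theorem C applies to each orbit of $F^r$ on $X_1\times\dots\times X_r$. So every element of the coset has exactly $|X_1|\cdots|X_r|/|J|$ factorizations $y_1\cdots y_r$ with $y_i\in X_i$.

## 4. Triples in minimal simple groups

We quote the following results.

**Thompson's list** [T, Corollary 1]. A nonabelian simple group whose proper subgroups are all solvable is isomorphic to one of
$$\mathrm{PSL}_2(q)\ \ (q\ge4),\qquad \mathrm{SL}_3(3),\qquad \mathrm{Sz}(q)\ \ (q=2^{2n+1}\ge8).$$

For a group $S$ in one of these three forms, let $\ell$ be the characteristic of the defining field. The following facts are standard; see [Hu, II.8], [Su] and [HB, XI.3].

**(S1)** The orders of the groups are, respectively,
$$\frac{q(q^2-1)}{\gcd(2,q-1)},\qquad 2^4\cdot3^3\cdot13,\qquad q^2(q-1)(q^2+1).$$
For every prime $s\notin\{2,\ell\}$, the Sylow $s$-subgroups of $S$ are cyclic.

**(S2)** The group $S=\mathrm{Sz}(q)$ has a Bruhat decomposition $S=B\sqcup BwU$. Here $B=U\rtimes H$, where $U$ is a $2$-group and $H$ is cyclic of odd order $q-1$, and $w$ is an involution inverting $H$.

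**Lemma 2.** *Each group $S$ on Thompson's list has an $\ell$-subgroup $U$ and a coset $Uw$ which contains a nontrivial $p$-element for every prime $p\ne\ell$ dividing $|S|$.*

*Proof.* **The group $\mathrm{PSL}_2(q)$.** The companion matrices
$$\begin{pmatrix}t&-1\\1&0\end{pmatrix}=\begin{pmatrix}1&t\\0&1\end{pmatrix}\begin{pmatrix}0&-1\\1&0\end{pmatrix}\qquad(t\in\mathbb F_q)$$
form a coset of an $\ell$-subgroup of $\mathrm{SL}_2(q)$. Every nonscalar matrix in $\mathrm{SL}_2(q)$ is $\mathrm{GL}_2(q)$-conjugate to one of them. So the image of this coset in $S$ contains elements of every order greater than $1$ that occurs in $S$.

**The group $\mathrm{SL}_3(3)$.** The companion matrices
$$\begin{pmatrix}a&b&1\\1&0&0\\0&1&0\end{pmatrix}=\begin{pmatrix}1&a&b\\0&1&0\\0&0&1\end{pmatrix}\begin{pmatrix}0&0&1\\1&0&0\\0&1&0\end{pmatrix}\qquad(a,b\in\mathbb F_3)$$
of the polynomials $T^3-aT^2-bT-1$ form a coset of a $3$-subgroup. The one for $(T-1)(T^2+1)$ has order $4$. The one for the irreducible polynomial $T^3-T-1$ has distinct eigenvalues $\alpha,\alpha^3,\alpha^9$ with product $1$, so it has order $13$.

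**The group $\mathrm{Sz}(q)$.** Take $U$ and $w$ as in (S2). We show that $Uw$ meets every nontrivial conjugacy class. Since $S$ is simple, such a class is not contained in $B$. So it meets $BwU$, and after conjugation by an element of $U$ it meets $Uhw$ for some $h\in H$. As $|H|$ is odd, $h=k^2$ for some $k\in H$, and
$$k^{-1}(Uhw)k=Uk^{-1}hk^{-1}w=Uw.\qquad∎$$

**Corollary 3.** *Each group $S$ on Thompson's list has a $(p_1,p_2,p_3)$-triple with $2=p_1<p_2<p_3$, $p_2\in\{3,5\}$ and $\ell\in\{p_1,p_2,p_3\}$.*

*Proof.* By (S1), $|S|$ is divisible by $2$, $3$ and $\ell$ in the linear cases, and by $2=\ell$ and $5$ in the Suzuki case. By Burnside's $p^aq^b$ theorem, $|S|$ has at least three prime divisors. So these primes lie in a set $\{\ell,p,p'\}$ of exactly three prime divisors of $|S|$.

Choose a nontrivial $p$-element $y$ and a nontrivial element $z$ of order a power of the prime $p'$, both in $Uw$. Then $1\ne zy^{-1}\in U$, so $(zy^{-1},y,z^{-1})$ is an $(\ell,p,p')$-triple. The primes can be put in increasing order using the operations
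$$(a,b,c)\mapsto(b,c,a),\qquad (a,b,c)\mapsto(c^{-1},b^{-1},a^{-1}).\qquad∎$$

## 5. Proof of Theorem B

In an abelian group, three elements of pairwise coprime orders with product $1$ are all trivial. Hence any triple generates a nontrivial perfect group, and a solvable group has no triple.

Conversely, given a nonsolvable group, let $X$ be a minimal nonsolvable subgroup and put $F=\Phi(X)$. Then $X$ is perfect. Every proper normal subgroup $L$ of $X$ lies in $F$: otherwise $X=LH$ for some maximal subgroup $H$, and $X$ would be solvable because $L$ and $H$ are. So $S=X/F$ is a nonabelian simple group whose proper subgroups are solvable.

Take a triple in $S$ as in Corollary 3, and lift its entries to $p_i$-elements $x_i\in X$. Write the nilpotent group $F$ as
$$F=F_1\times F_2\times F_3\times E,$$
where $F_i$ is its Sylow $p_i$-subgroup. All four factors are normal in $X$, and $|E|$ is odd because $p_1=2$.

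**Step 1: we may assume that $x_1x_2x_3\in E$.** The product lies in $F$. For $a\in F_i$, the element $x_ia$ is again a $p_i$-element, with the same image in $S$ as $x_i$. Replacing $x_i$ by $x_ia$ multiplies the product on the right by $a^{x_{i+1}\cdots x_3}$, which can be any element of $F_i$. So we can remove the components of the product in $F_1$, $F_2$ and $F_3$ in turn.

**Step 2: $[E,X]=E$.** Otherwise $F$ has a subgroup $L\ge F_1F_2F_3[E,X]$ of prime index $s\notin\{p_1,p_2,p_3\}$. As $[F,X]\le L$, the subgroup $L$ is normal in $X$, and $F/L$ is central in $Y=X/L$.

Let $P$ be a Sylow $s$-subgroup of $Y$. Since $s\notin\{2,\ell\}$, (S1) shows that $P$ is cyclic modulo the central subgroup $F/L$. So $P$ is abelian. The transfer homomorphism $Y\to P$ sends a generator $z$ of $F/L$ to $z^{|Y:P|}\ne1$. This is impossible, as $Y$ is perfect.

**Step 3: conclusion.** The images of the $x_i$ form a triple in $S$. So $\langle x_1,x_2,x_3\rangle$ is nonsolvable, and hence equals $X$. Applying Theorem C to $E$ and using Steps 1 and 2, we get
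$$x_1^E\,x_2^E\,x_3^E=x_1x_2x_3[E,X]=E.$$
Thus some conjugates of the nontrivial $p_i$-elements $x_1,x_2,x_3$ have product $1$. They form the required triple. ∎

## Sources of the ideas

The addition in Lemma 1 is Baer's [Bae], and the action on $\Omega$ is a simple instance of Kirillov's orbit method. The lemma is related to the nonembedding theorems for Frattini subgroups in [Ho], [Sti] and [HW]. Its statement can also be deduced from [GT, Proposition 2.1]; the point here is the direct proof. The vanishing of the terms from non-invariant characters is a familiar fact of Clifford theory, and a version of it appears in the counterexamples of [GT, §6].

The companion matrix cosets are instances of Steinberg's cross-section [Ste]. The passage to a minimal nonsolvable subgroup is standard, and Step 1 appears for the prime $2$ in [GT].
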